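\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Vertex Poisson algebras from Courant algebroids:\\
a direct construction}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yamskulna proved that the degree-one subspace of an $\N$-graded vertex
Poisson algebra is a Courant algebroid over the degree-zero subspace,
and that every Courant algebroid arises in this way. We give a short,
self-contained proof. The bracket is defined on the final algebra by one
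formula, using a skew-Hermitian form over the ring of differential
operators. The Jacobi identity reduces to a single computation with
three elements of degree one.
\end{abstract}

\section{Introduction}

Vertex Poisson algebras are differential algebras with a bracket that
takes values in polynomials in a variable $\lambda$. They occur as
classical limits of vertex algebras (see \cite{bd, li}) and as the
algebraic form of the local Poisson brackets of Hamiltonian partial
differential equations (see \cite{bdk}).

Courant algebroids go back to Courant \cite{co} and to Liu, Weinstein and
Xu \cite{lwx}. We work with Bressler's algebraic version \cite{br}, in
which the module is arbitrary and the pairing may be degenerate; this is
also studied under the name Courant--Dorfman algebra (see \cite{ro}).
Yamskulna \cite{y} showed that every Courant $\A$-algebroid $\B$ is the
degree-one subspace of an $\N$-graded vertex Poisson algebra with
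degree-zero subspace $\A$. That proof has three stages. A vertex Lie
algebra is built on a quotient of $\C[\partial]\otimes(\A\oplus\B)$, a
theorem of Li \cite{li} extends its bracket to the symmetric algebra,
and the ideal of relations is shown to be a vertex Poisson ideal.

The correspondence was later expressed in terms of $\lambda$-brackets by
Ekstrand \cite{e}, following \cite{ez}; we know \cite{e} through the
account in \cite{ha}. It is stated in that form in \cite[\S1.8]{afh},
and noncommutative and higher analogues are given in \cite{afh, ha}.
In this approach the bracket is prescribed on $\A\oplus\B$, as in
(\ref{low}) below, and extended by the Leibniz rule. The algebra is in
general not free, so a complete proof has to show that the extension
exists and respects the relations in both arguments. General extension
theorems for free differential algebras, and the passage to their
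quotients, can be found in \cite{li, bdk}.

Our aim is a proof of the full theorem of \cite{y} that needs no
intermediate vertex Lie algebra, no extension theorem and no vertex
Poisson ideal. It rests on two observations. First, the prescribed
brackets are the Gram matrix of a skew-Hermitian form $\Phi$ over the
ring of differential operators, and the Courant axioms that involve
products and the derivation say that the linearized relations lie in the
radical of $\Phi$. After dividing by the radical, we obtain a derivation
$\delta$ on the final algebra and can simply put
$$\{f_\lambda g\}=\Phi(\delta f,\delta g).$$
The Leibniz rule, sesquilinearity and skew symmetry are then immediate.
Second, $\partial$ can be cancelled from an argument of the Jacobi
identity. Since $\partial\A\subset\B$, only triples from $\B$ have to be
checked.

The theorem is not new, and the tools are standard. The displayed formula
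is a coordinate-free form of the master formula of De Sole and Kac
\cite{dsk, bdk}. Regarding a Poisson bracket as a form on differentials
is classical (see \cite{hu}, and \cite{bd} for the vertex case). The
symmetry of the Jacobi identity used in Lemma \ref{jacobi} is known (see
\cite{li}), and our derivation follows the viewpoint of \cite{bd}. The
cancellation of $\partial$ is the argument that makes torsion central in
a Lie conformal algebra \cite{dk}. What we contribute is the use of the
radical and of this cancellation to replace the stages described above.
No result from these papers is assumed.

Section 2 contains the definitions and the lemma on the Jacobi identity.
Section 3 rewrites the Courant axioms as four identities between
$\lambda$-brackets, which gives one direction of the correspondence.
Section 4 constructs the differential algebra, and Section 5 constructs
its bracket and proves the main theorem.

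All vector spaces are over $\C$, and $\N=\{0,1,2,\dots\}$.

\section{Vertex Poisson algebras, and differential operators}

Here we fix notation and show that the Jacobi identity can be tested on a
small subspace.

A {\em differential algebra} is a unital commutative associative algebra
$V$ with a derivation $\partial$. Its ring of differential operators $D$
is generated by the algebra $V$ and a symbol $\lambda$, subject to
$\lambda\circ f=f\circ\lambda+\partial f$ for $f\in V$. Thus
$D=V[\lambda]$ as a vector space, and
$$(f\lambda^n)\circ Q=f(\lambda+\partial)^nQ,$$
where $\partial$ acts on the coefficients of $Q$. The formal adjoint is
the anti-involution of $D$ with $f^*=f$ and $\lambda^*=-\lambda$, so that
$(f\lambda^n)^*=(-\lambda-\partial)^nf$. Products written without
$\circ$ are ordinary products of polynomials.

\begin{de}
A {\em vertex Poisson algebra} is a differential algebra $V$ with a
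bilinear map $V\times V\to V[\lambda]$,
$(f,g)\mapsto\{f_\lambda g\}$, such that for $f,g,h\in V$,
\begin{align}
&\{f_\lambda\, gh\}=g\{f_\lambda h\}+h\{f_\lambda g\},\label{v1}\\
&\{f_\lambda\, \partial g\}=(\lambda+\partial)\{f_\lambda g\},\label{v2}\\
&\{g_\lambda f\}=-\{f_\lambda g\}^*,\label{v3}\\
&J(f,g,h):=\{f_\lambda\{g_\mu h\}\}-\{g_\mu\{f_\lambda h\}\}
-\{\{f_\lambda g\}_{\lambda+\mu}h\}=0.\label{v4}
\end{align}
It is {\em $\N$-graded} if $V=\coprod_{n\in\N}V_{(n)}$ is a graded
algebra, $\partial$ has degree $1$, and the bracket has degree $-1$ when
$\lambda$ is given degree $1$.
\end{de}

\begin{rem}
This is the definition used in \cite{y}, written with
$\{f_\lambda g\}=\sum_{n\in\N}\frac{\lambda^n}{n!}f_ng$. Comparing
coefficients, (\ref{v1}) says that each $f_n$ is a derivation, (\ref{v3})
is half skew symmetry, and (\ref{v4}) is the half commutator formula.
Given (\ref{v3}), equation (\ref{v2}) is equivalent to
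$\{\partial f_\lambda g\}=-\lambda\{f_\lambda g\}$, that is, to
$(\partial f)_n=-nf_{n-1}$.
\end{rem}

\begin{lem}\label{jacobi}
Let $V$ be a differential algebra with a bracket satisfying
(\ref{v1})--(\ref{v3}). Suppose that $V$ is generated as a differential
algebra by subspaces $\A$ and $\B$ with $\partial\A\subset\B$. If
$J(\B,\B,\B)=0$, then $J=0$.
\end{lem}

\begin{proof}
Fix $f,g\in V$. The map $h\mapsto J(f,g,h)$ is a derivation, being a
commutator of derivations minus a derivation. By (\ref{v2}),
$$J(f,g,\partial h)=(\lambda+\mu+\partial)J(f,g,h),$$
and $\lambda+\mu+\partial$ is injective on $V[\lambda,\mu]$. So the
kernel of this map is a subalgebra that contains $h$ if and only if it
contains $\partial h$. Hence
\begin{equation}\label{spread}
J(f,g,\B)=0\ \Longrightarrow\ J(f,g,V)=0.
\end{equation}

Write $\equiv$ for congruence in $V[\lambda,\mu,\nu]$ modulo the image of
$\lambda+\mu+\nu+\partial$. A nonzero element of this image involves all
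three variables. By (\ref{v3}),
$$\{f_\lambda h\}+\{h_\nu f\}\in(\lambda+\nu+\partial)V[\lambda,\nu].$$
Applying $\{g_\mu\,\cdot\,\}$ and using (\ref{v2}) gives
$\{g_\mu\{f_\lambda h\}\}\equiv-\{g_\mu\{h_\nu f\}\}$. Replacing instead
$\lambda$ by $\lambda+\mu$, and $f$ by the coefficients of
$\{f_\lambda g\}$, gives
$\{\{f_\lambda g\}_{\lambda+\mu}h\}\equiv-\{h_\nu\{f_\lambda g\}\}$.
Therefore
$$J(f,g,h)\equiv\{f_\lambda\{g_\mu h\}\}+\{g_\mu\{h_\nu f\}\}
+\{h_\nu\{f_\lambda g\}\}.$$
The right side is unchanged when the pairs $(f,\lambda)$, $(g,\mu)$,
$(h,\nu)$ are permuted cyclically. Since $J$ involves only two
variables, $J(f,g,h)=0$ implies $J(h,f,g)=0$. Using (\ref{spread}) and
this rotation alternately, we find that $J$ vanishes on $(\B,\B,V)$,
$(V,\B,\B)$, $(V,\B,V)$, $(V,V,\B)$ and finally $(V,V,V)$.
\end{proof}

\section{From $\lambda$-brackets to Courant algebroids}

We now identify the Courant axioms with the instances of
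(\ref{v1})--(\ref{v4}) in low degree. Both directions of the
correspondence will use this one calculation.

\begin{de}\label{courant}\cite{br, y}
Let $\A$ be a unital commutative associative algebra. A {\em Courant
$\A$-algebroid} is an $\A$-module $\B$ with a $\C$-bilinear bracket
$[\ ,\ ]$ on $\B$, an $\A$-linear map $\pi:\B\to\Der(\A)$, a symmetric
$\A$-bilinear pairing $\la\ ,\ \ra:\B\times\B\to\A$ and a derivation
$d:\A\to\B$, such that $\pi\circ d=0$ and, for $a\in\A$ and
$u,v,w\in\B$,
\begin{align}
&[u,av]=a[u,v]+(\pi(u)a)v,\label{c1}\\
&[u,da]=d(\pi(u)a),\qquad \la u,da\ra=\pi(u)a,\label{c2}\\
&[u,v]+[v,u]=d\la u,v\ra,\label{c3}\\
&L(u,v,w):=[u,[v,w]]-[v,[u,w]]-[[u,v],w]=0,\label{c4}\\
&K(u,v,w):=\pi(u)\la v,w\ra-\la[u,v],w\ra-\la v,[u,w]\ra=0,\label{c5}\\
&\pi([u,v])=[\pi(u),\pi(v)].\label{c6}
\end{align}
\end{de}

Let $V$ be an $\N$-graded differential algebra, with $\partial$ of degree
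$1$. Put $\A=V_{(0)}$, $\B=V_{(1)}$, $C=\A\oplus\B$ and
$d=\partial|_{\A}$. Given any $\C$-bilinear operations $[u,v]\in\B$,
$\la u,v\ra\in\A$ and $\pi(u)a\in\A$, define a bracket
$C\times C\to C[\lambda]$ by
\begin{equation}\label{low}
\{a_\lambda a'\}=0,\qquad
\{u_\lambda a\}=-\{a_\lambda u\}=\pi(u)a,\qquad
\{u_\lambda v\}=[u,v]+\lambda\la u,v\ra.
\end{equation}
Here and below, $a,a'\in\A$, $u,v,w\in\B$ and $x,y\in C$.

\begin{prop}\label{dictionary}
These operations make $\B$ a Courant $\A$-algebroid if and only if the
following identities hold:
\begin{enumerate}
\item[\rm(i)] $\{x_\lambda\, ay\}=a\{x_\lambda y\}+y\{x_\lambda a\}$;
\item[\rm(ii)] $\{x_\lambda\, da\}=(\lambda+\partial)\{x_\lambda a\}$;
\item[\rm(iii)] $\{y_\lambda x\}=-\{x_\lambda y\}^*$;
\item[\rm(iv)] $J(u,v,w)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The cases of (i)--(iii) that are not automatic from (\ref{low}) read as
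follows:
$$\begin{array}{lll}
{\rm(i)}& x=u,\ y=a':& \pi(u)(aa')=a\,\pi(u)a'+a'\,\pi(u)a,\\
{\rm(i)}& x=a',\ y=v:& \pi(av)a'=a\,\pi(v)a',\\
{\rm(i)}& x=u,\ y=v:&
 [u,av]+\lambda\la u,av\ra=a[u,v]+(\pi(u)a)v+\lambda a\la u,v\ra,\\
{\rm(ii)}& x=a':& \pi(da)a'=0,\\
{\rm(ii)}& x=u:& [u,da]+\lambda\la u,da\ra=d(\pi(u)a)+\lambda\,\pi(u)a,\\
{\rm(iii)}& x=u,\ y=v:&
 [v,u]+\lambda\la v,u\ra=d\la u,v\ra-[u,v]+\lambda\la u,v\ra.
\end{array}$$
These are exactly the conditions of Definition \ref{courant} other than
(\ref{c4})--(\ref{c6}). Assume that they hold. Then
$\pi(w)\la u,v\ra=\la[u,v]+[v,u],w\ra$, and so
\begin{align*}
\{u_\lambda\{v_\mu w\}\}&=[u,[v,w]]+\lambda\la u,[v,w]\ra
 +\mu\,\pi(u)\la v,w\ra,\\
\{v_\mu\{u_\lambda w\}\}&=[v,[u,w]]+\lambda\,\pi(v)\la u,w\ra
 +\mu\la v,[u,w]\ra,\\
\{\{u_\lambda v\}_{\lambda+\mu}w\}&=[[u,v],w]-\lambda\la[v,u],w\ra
 +\mu\la[u,v],w\ra.
\end{align*}
Hence
$$J(u,v,w)=L(u,v,w)-\lambda K(v,u,w)+\mu K(u,v,w),$$
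and (iv) is equivalent to (\ref{c4}) and (\ref{c5}). Finally, by
(\ref{c2}), equation (\ref{c6}) is the case $w=da$ of (\ref{c5}).
\end{proof}

\begin{thm}\label{forward}
If $V$ is an $\N$-graded vertex Poisson algebra, then $V_{(1)}$ is a
Courant $V_{(0)}$-algebroid, with $[u,v]=u_0v$, $\la u,v\ra=u_1v$,
$\pi(u)a=u_0a$ and $d=\partial$.
\end{thm}

\begin{proof}
By the grading and (\ref{v3}), the bracket on $C$ has the form
(\ref{low}). Conditions (i)--(iv) are instances of
(\ref{v1})--(\ref{v4}).
\end{proof}

\section{Differential algebras attached to Courant algebroids}

From now on, $\B$ is a given Courant $\A$-algebroid, $e$ is the identity
of $\A$, and $C=\A\oplus\B$. This section uses only the module structure
and the derivation $d$.

Let $V$ be the differential algebra generated by the vector space $C$,
with product written ``$\cdot$'', subject to the relations
\begin{equation}\label{rel}
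e=1,\qquad a\cdot y=ay,\qquad \partial a=da\qquad(a\in\A,\ y\in C).
\end{equation}
In other words, $V$ is the quotient of $S(\C[\partial]\otimes C)$ by the
differential ideal generated by these relations. A linear map from $C$
to a differential algebra that respects (\ref{rel}) extends uniquely to
a homomorphism of differential algebras on $V$. The relations are
homogeneous for $\deg\A=0$ and $\deg\B=\deg\partial=1$, so $V$ is
$\N$-graded.

\begin{lem}\label{size}
The natural maps $\A\to V_{(0)}$ and $\B\to V_{(1)}$ are bijective. For
$n\geq1$, the space $V_{(n)}$ is spanned by the products
\begin{equation}\label{mon}
\partial^{n_1}b_1\cdots\partial^{n_k}b_k,\qquad
b_i\in\B,\quad k\geq1,\quad n_1\geq\dots\geq n_k\geq0,
\end{equation}
with $n_1+\dots+n_k+k=n$.
\end{lem}

\begin{proof}
Make $C$ a differential algebra by setting $\B\cdot\B=0$ and
$\partial(a+u)=da$. The identity map of $C$ respects (\ref{rel}), so
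$C\to V$ has a left inverse and is injective.

The span $W$ of all products (\ref{mon}) is closed under multiplication
and $\partial$. For $b\in\B$ and $m\geq1$ we have $a\cdot b=ab$ and
$$a\cdot\partial^{m}b=\partial(a\cdot\partial^{m-1}b)
-da\cdot\partial^{m-1}b,$$
so $\A\cdot W\subset W$ by induction on $m$. Thus $\A+W$ is a
differential subalgebra containing $C$, and it equals $V$. Now take
homogeneous components.
\end{proof}

\section{Vertex Poisson algebras attached to Courant algebroids}

It remains to put a bracket on $V$. By Lemma \ref{size} we are in the
setting of Proposition \ref{dictionary}, so the bracket (\ref{low}) on
$C$ satisfies (i)--(iv).

Let $D$ be the ring of differential operators of $V$. On the free left
$D$-module $M=D\otimes C$, define a $D$-valued form by
$$\Phi(P\otimes x,\,Q\otimes y)=Q\circ\{x_\lambda y\}\circ P^*.$$
By its definition and (iii), for $m,m'\in M$ and $P,Q\in D$,
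\begin{equation}\label{herm}
\Phi(P\circ m,Q\circ m')=Q\circ\Phi(m,m')\circ P^*,\qquad
\Phi(m',m)=-\Phi(m,m')^*.
\end{equation}
Hence the left and right radicals of $\Phi$ are the same $D$-submodule of
$M$. Let $\Omega$ be the quotient of $M$ by this submodule. The form
$\Phi$ descends to $\Omega$. Write $\delta x\in\Omega$ for the class of
$1\otimes x$.

\begin{lem}\label{delta}
The map $\delta:C\to\Omega$ extends to a linear map $\delta:V\to\Omega$
such that
\begin{equation}\label{der}
\delta(gh)=g\circ\delta h+h\circ\delta g,\qquad
\delta(\partial g)=\lambda\circ\delta g\qquad(g,h\in V).
\end{equation}
\end{lem}

\begin{proof}
An element $m\in\Omega$ is zero as soon as $\Phi(\delta x,m)=0$ for all
$x\in C$. So (i) and (ii) say precisely that
$$\delta(ay)=a\circ\delta y+y\circ\delta a,\qquad
\delta(da)=\lambda\circ\delta a.$$
Taking $a=y=e$ gives $\delta e=0$. The space $V\oplus\Omega$ is a
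differential algebra under
$$(g,m)(h,m')=(gh,\ g\circ m'+h\circ m),\qquad
\partial(g,m)=(\partial g,\ \lambda\circ m),$$
because $\lambda\circ g=g\circ\lambda+\partial g$. The three identities
just obtained say that $x\mapsto(x,\delta x)$ respects (\ref{rel}). This
map therefore extends to a homomorphism $V\to V\oplus\Omega$. Its first
component is the identity of $V$, and so its second component satisfies
(\ref{der}).
\end{proof}

\begin{thm}\label{main}
Let $\B$ be a Courant $\A$-algebroid. The formula
$$\{f_\lambda g\}=\Phi(\delta f,\delta g)$$
makes $V$ an $\N$-graded vertex Poisson algebra. We have $V_{(0)}=\A$ as
an algebra and $V_{(1)}=\B$ as a Courant $\A$-algebroid. For $n\geq1$,
$V_{(n)}$ is spanned by the products (\ref{mon}) with
$n_1+\dots+n_k+k=n$.
\end{thm}

\begin{proof}
Axioms (\ref{v1})--(\ref{v3}) are immediate from (\ref{herm}) and
(\ref{der}). On $C$ the bracket is (\ref{low}), so $J(\B,\B,\B)=0$ by
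(iv), and Lemma \ref{jacobi} gives (\ref{v4}).

With $\deg\lambda=1$, the form $\Phi$ on $M$ has degree $-1$. For
$f\in V_{(n)}$, the rules (\ref{der}) show that $\delta f$ is represented
by an element of $M$ of degree $n$. Hence the bracket has degree $-1$.
By (\ref{low}), the operations that Theorem \ref{forward} defines on
$V_{(1)}$ are the given ones. The remaining assertions are Lemma
\ref{size}.
\end{proof}

\begin{rem}
The algebra $V$ is the algebra $S(\mathcal{C})_{\B}$ of
\cite[Section 5]{y}. Indeed, passing from $\C[\partial]\otimes C$ to
$\mathcal{C}$ in that paper imposes the last relation in (\ref{rel}),
and dividing by the ideal $I_{\B}$ imposes the other two. The two
brackets agree on $C$. They therefore agree on $C\times V$ by (\ref{v1})
and (\ref{v2}), on $V\times C$ by (\ref{v3}), and on $V\times V$ by
(\ref{v1}) and (\ref{v2}) again.
\end{rem}

\end{document}
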